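# The minimal dispersion of the unit square

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\operatorname{disp}(N,2)$ be the least possible area of the largest empty axis-parallel rectangle amidst $N$ points in the unit square. We prove that
$$\operatorname{disp}(N,2)=\frac{1+2/\sqrt5}{N+\Theta(\log N)}.$$
This proves the conjecture of Kritzinger and Wiart that their constant $1.894427\ldots$ is optimal. It also gives sets of smaller dispersion than their modified Fibonacci lattices, and determines the order of the largest possible gain.

## 1. Introduction

Rectangles are open and axis-parallel; half-open rectangles give the same dispersion. Put
$$\varphi=\frac{1+\sqrt5}{2},\qquad q=\frac1\varphi,\qquad c=\frac{\varphi^3}{\sqrt5}=\frac1{q^2(1+q^2)}=1.894427\ldots$$

**Previous results.** Dumitrescu and Jiang [3, 4] showed that $c_2=\lim N\operatorname{disp}(N,2)$ exists, that $c_2\ge5/4$, and that $\operatorname{disp}(N,2)\le c_2/(N+1)$.

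Kritzinger and Wiart [7] constructed sets with $F_m$ points and dispersion $\varphi^{3-m}=c/(F_m+o(1))$, where $F_m$ is the $m$th Fibonacci number. Hence $c_2\le c$, and they conjectured equality. They also proposed a refined construction, whose conjectured dispersion is $c/(N+O(1))$.

Lachmann and Wiart [8] proved that $c$ is optimal among lattices. For arbitrary sets, the best lower bound I know of is $c_2\ge1.50476$, due to Bukh and Chao [2]. The recent improvement [11] of the upper bound in [2] concerns large dimension.

**Theorem 1.** *There are absolute constants $\kappa,C>0$ such that, for all sufficiently large $N$,*
$$\frac{c}{N+C\log N}\le\operatorname{disp}(N,2)\le\frac{c}{N+\kappa\log N}.$$
*In particular, $c_2=\varphi^3/\sqrt5$.*

Both inequalities are new. The first proves the conjecture of [7]. The second beats both constructions of [7] for every large $m$.

Let $N^*(A)$ be the least number of points in a square of area $A$ that leave no empty rectangle of area greater than $1$ inside it. Dispersion depends continuously on the points, so its minimum is attained. Thus $\operatorname{disp}(N,2)\le1/A$ if and only if $N^*(A)\le N$. After adjusting constants, it suffices to prove that for large $A$,
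$$cA-C\log A\le N^*(A)\le cA-\kappa\log A.\tag{1}$$

Section 2 proves the upper bound. Sections 3 and 4 give a short proof that $c_2=c$. Sections 5–7 sharpen it to the lower bound in (1).

Several ideas have precedents. The Riesz product in Section 2 follows Halász [6]. Tracking gaps across scales goes back to de Bruijn and Erdős [1]. Our cells are the edges of a veering triangulation in Guéritaud's description [5]. The partition of unity in Section 7 is in the spirit of Skriganov [10]. No results from these papers are needed.

We write $X\lesssim Y$ for $X\le CY$, and $X\asymp Y$ if also $Y\lesssim X$.

## 2. The upper bound

The lattice $\Gamma=\{(i+j\varphi,\ i-jq):i,j\in\mathbb Z\}$ has covolume $\sqrt5$. It is invariant under $(x,y)\mapsto(\varphi x,-qy)$, and no two of its points share a coordinate. The following fact is due to Lachmann (see [7, 8]).

**Lemma 2.** *Every rectangle disjoint from $\Gamma$ has area at most $\varphi^3$.*

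*Proof.* The lattice contains the points $g_j=(\varphi^j,(-q)^j)$, and its ordinates are dense. Subtracting $g_j$ for large $j$ shows that each horizontal strip contains lattice points arbitrarily far to the left.

Extend the rectangle leftwards until it meets a lattice point, and translate that point to $0$. The rectangle becomes $(0,r)\times(s,t)$ with $s<0<t$. Choose $j$ with $\varphi^j<r\le\varphi^{j+1}$. The rectangle avoids $g_j$ and $g_{j-1}$, whose ordinates have opposite signs. Hence $t-s\le q^j+q^{j-1}=q^{j-2}$. ∎

Let $V=\varphi^3A$. Let $B$ be the rectangle centred at $0$ with width $W\in[1,2]$ and height $V/W$. The function
$$\Delta(\mathbf x)=|\Gamma\cap(\mathbf x+B)|-V/\sqrt5$$
has mean zero on $\mathbb R^2/\Gamma$. At a nonzero vector $\xi$ of the dual lattice, its Fourier coefficient is
$$\widehat\Delta(\xi)=\frac{\sin(\pi W\xi_1)\sin(\pi V\xi_2/W)}{\sqrt5\,\pi^2\xi_1\xi_2}.$$

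Let $t\ge3$ be an even power of $\varphi$, and put $J=\lfloor\log_t(V/\sqrt5)\rfloor$. The vectors $\xi^{(j)}=(t^j,-t^{-j})/\sqrt5$, $1\le j\le J$, lie in the dual lattice. They satisfy $\xi_1^{(j)}\ge1$ and $V|\xi_2^{(j)}|\ge1$.

For $W$ uniform in $[1,2]$, each sine in $\widehat\Delta(\xi^{(j)})$ therefore has modulus below $\varepsilon$ with probability $O(\varepsilon)$. So we can fix $W$ with
$$\sum_j|\widehat\Delta(\xi^{(j)})|\ge\kappa_0J,$$
where $\kappa_0>0$ does not depend on $t$ or $A$. Define
$$\Pi(\mathbf x)=\prod_{j=1}^J\Bigl(1-\operatorname{sgn}\bigl(\widehat\Delta(\xi^{(j)})\bigr)\cos(2\pi\xi^{(j)}\cdot\mathbf x)\Bigr)\ge0 .$$

The product of the cosines over a set $S$ of indices is an average of cosines with frequencies $\xi=\sum_{l\in S}\pm\xi^{(l)}$. If $i=\min S<j=\max S$, then $|\xi_1\xi_2|\ge t^{j-i}/20$, so $|\widehat\Delta(\xi)|\le t^{i-j}$. There are $2^{j-i-1}$ such sets $S$. Hence $\Pi$ has mean $1$, and $\Delta\Pi$ has mean at most
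$$-\kappa_0J+J\sum_{s\ge1}2^{s-1}t^{-s}=-\kappa_0J+\frac J{t-2}.$$

Fix $t$ large. Then some translate of $B$ contains at most $cA-\kappa\log A$ points of $\Gamma$. Rescale its sides to obtain a square of area $A$. Lemma 2 gives the upper bound in (1).

## 3. Cells

A *net* is a locally finite set $P\subset\mathbb R^2$ such that no two points share a coordinate and every empty rectangle has area at most $1$.

For every $A'<A$, some net has at most $N^*(A)$ points in an open square of area $A'$. To see this, shrink an optimal configuration and perturb it, so that its coordinates are distinct and its dispersion is below $1$. Outside the square, add the points of a generic translate of $\varepsilon\Gamma$. An empty rectangle splits into its part inside the square and at most four rectangles outside, each of area at most $\varepsilon^2\varphi^3$. For small $\varepsilon$ we get a net.

It therefore suffices to bound from below the number of points of a net $P$ in a square.

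A *cell* is a pair $R=\{p,p'\}\subset P$ of opposite corners of an empty rectangle. Let $x<x'$ be the abscissae of $p,p'$, and let $J_R$ be the open interval between their ordinates. Extend the rectangle horizontally to the widest empty rectangle $(x_-,x_+)\times J_R$. Put
$$a=x'-x,\quad u=x_+-x,\quad v=x'-x_-,\quad b=x_+-x_-,\quad h=|J_R|.$$
Then
$$0<a<u,v<b,\qquad a+b=u+v,\qquad hb\le1.\tag{2}$$

For $w>0$ define
$$S_R(w)=\{s:\ x_-<s-\tfrac w2<x,\ \ x'<s+\tfrac w2<x_+\}\times J_R .$$
The first factor records the positions of a vertical strip of width $w$ in which $p,p'$ are vertically consecutive. Its length is
$$T(w)=T_R(w)=\min(w-a,\ u-a,\ v-a,\ b-w)_+ .$$
Parametrising strips by their overhangs beyond $x'$ and $x$ gives
$$\int Tf\,dw=\int_0^{u-a}\!\!\int_0^{v-a}f(a+s+s')\,ds'\,ds.\tag{3}$$
Hence $\int Tf''=f(a)+f(b)-f(u)-f(v)$, and
$$\Bigl(\int_u^b+\int_v^b\Bigr)f=\Bigl(\int_a^u+\int_a^v\Bigr)f+2\int Tf'.\tag{4}$$

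Put $I_{R,p}=(a,u)$ for the left point and $I_{R,p'}=(a,v)$ for the right point. For either point $p$ of $R$, let $\sigma_{R,p}\in\{\pm1\}^2$ be the quadrant, seen from $p$, that contains the other point.

**Lemma 3.** *For almost every $w>0$:*

* **(A)** *The sets $S_R(w)$ tile the plane up to a null set.*
* **(B)** *For each $p\in P$, we have $\sum_{R\ni p}T_R(w)=2w$.*
* **(C)** *For each $p\in P$ and $\sigma\in\{\pm1\}^2$, exactly one cell $R\ni p$ has $\sigma_{R,p}=\sigma$ and $w\in I_{R,p}$.*

*Proof.* The ordinates of the points in a vertical strip form a discrete set, unbounded in both directions. Consecutive points form cells, and the gaps between them tile the vertical line. This gives (A).

The strips containing $p$ have a set of positions of length $w$, and in each of them $p$ has two neighbours. This gives (B).

For (C), take $\sigma=(1,1)$ and $p=(x,y)$. Apart from endpoint values of $w$, the condition says that the other point of $R$ is the lowest point of $P$ in $(x,x+w)\times(y,\infty)$. The other quadrants are symmetric. ∎

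Summing over the cells contained in a finite set $P'\subset P$, we obtain
$$\sum_{R\subset P'}T_R(w)\le|P'|\,w,\qquad \sum_{R\subset P'}\bigl(1_{(a,u)}+1_{(a,v)}\bigr)(w)\le4|P'|.\tag{5}$$

## 4. An inequality for one cell

For real $\lambda$, put $z=q^\lambda$ and $E_j=\int_q^1s^{\lambda+j-1}ds$. Define
$$\rho=\frac{2q(1+z)E_0-(1+q^2z)E_1}{(1+\varphi^2z)E_{-1}},\qquad \mu=q(1+z)E_0-\rho(1+\varphi z)E_{-1}.\tag{6}$$
Since $2\varphi-q=\varphi^2$, these satisfy
$$2\mu=(1+q^2z)E_1-\rho(1+qz)E_{-1}.\tag{7}$$
At $\lambda=0$ we have $(E_{-1},E_0,E_1)=(q,\log\varphi,q^2)$, so
$$\rho+2\mu=1/c,\qquad\rho=\frac{4q\log\varphi-1/c}{\sqrt5}=0.2959\ldots,\qquad\mu=0.1159\ldots\tag{8}$$

Normalise $b=1$. On the triangle $u,v\le1$, $a=u+v-1\ge0$, define
$$\Phi_\lambda(u,v)=\int T(w)(\rho-w)w^{\lambda-2}dw+\mu\Bigl(\int_u^1+\int_v^1\Bigr)w^{\lambda-1}dw .$$
The value $+\infty$ is allowed when $a=0$.

**Lemma 4.** *For every real $\lambda$, we have $\rho,\mu>0$, and $\Phi_\lambda$ and its gradient vanish at $(q,q)$. At $(1,1)$ the value is $0$ and the gradient is $(-\mu,-\mu)$. If $|\lambda|\le2$, then $\Phi_\lambda>0$ at all other points of the triangle, and the Hessian at $(q,q)$ is positive definite.*

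*Proof.* Put $\tau=\rho+(\lambda-1)\mu$ and
$$X(s)=(\rho-s)s^{\lambda-2},\qquad Y(s)=(s-\tau)s^{\lambda-2}.$$
By (3),
$$\partial_u\Phi_\lambda=\int_a^u(w-\rho)w^{\lambda-2}dw-\mu u^{\lambda-1},\qquad \partial_u\partial_v\Phi_\lambda=X(a),\qquad\partial_u^2\Phi_\lambda=X(a)+Y(u).$$
The assertions at $(1,1)$ follow. At $(q,q)$ we have $a=q^3$. The factorisation $1-2z+z^3=(1-z)(1-\varphi z)(1+qz)$ gives
$$\Phi_\lambda(q,q)=E_0\bigl[\rho(1+qz)E_{-1}-(1+q^2z)E_1+2\mu\bigr].$$
Direct integration gives
$$\partial_u\Phi_\lambda(q,q)=\varphi z\bigl[q(1+z)E_0-\rho(1+\varphi z)E_{-1}-\mu\bigr].$$
Both vanish by (6) and (7).

*Step 1: the coefficients.* The numerator of $\rho$ equals
$$\int_q^1\bigl[(2qs-s^2)+z(2qs-q^2s^2)\bigr]s^{\lambda-2}ds .$$
On $(q,1)$ we have $q^3<2qs-s^2<qs$ and $q<2qs-q^2s^2<s$. The lower bounds give $\rho>q^3$. The upper bounds give
$$\mu>qE_0\Bigl(1+z-\frac{(1+\varphi z)^2}{1+\varphi^2z}\Bigr)>0 .$$

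From now on let $|\lambda|\le2$. The equation $\partial_u\Phi_\lambda(q,q)=0$ can be rewritten as
$$\int_{q^3}^q(w-\tau)w^{\lambda-2}dw=\mu q^{3(\lambda-1)}>0.$$
Since $w^{\lambda-2}$ is nonincreasing, $\tau<(q+q^3)/2<1/2$. Thus $X(q^3)>0$ and $Y(q)>0$, which proves the Hessian assertion.

We also have $\tau>0$ when $\lambda\ge0$. For $\lambda\ge1$ this is clear. For $0\le\lambda\le1$, use (7) with $E_1\le E_{-1}$, $E_1\le q^2$ and $z\le1$:
$$2\mu\le(1-q^3)(1+q^2)q^2<2q^3<2\rho .$$

*Step 2: the diagonal.* Let $G(u)=\Phi_\lambda(u,u)$ on $(1/2,1]$. Then $G''=4X(a)+2Y(u)$, which is positive on $(1/2,q]$. So $G$ is positive and decreasing on $(1/2,q)$.

With $x=a/u=2-1/u\in(0,1]$, we have $G''=2u^{\lambda-1}x^{\lambda-2}g(x)$, where
$$g(x)=4\rho-2(1+\rho)x+(1-2\tau)x^{2-\lambda}+\tau x^{3-\lambda}.$$
Descartes' rule of signs holds for real exponents [9, Part V]: the number of positive zeros, with multiplicity, is at most the number of sign changes of the coefficients.

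If $\tau\ge0$, then $g$ has at most two positive zeros. If $\tau<0$, it has at most three. In that case $\lambda<0$, so $g(2)=2^{2-\lambda}-4>0$, while $g(x)\to-\infty$. One zero therefore exceeds $2$. In both cases $G''$ has at most two zeros in $(1/2,1]$.

Now $G$ has a double zero at $q$ and a zero at $1$. It is positive just right of $q$ and just left of $1$. If it vanished in $(q,1)$, it would have at least five zeros in $[q,1]$ with multiplicity. Rolle's theorem would give three zeros of $G''$. Hence $G>0$ on $(q,1)$.

*Step 3: off the diagonal.* Fix $a\in(0,1)$ and write $u=\frac{1+a}2-t$, $v=\frac{1+a}2+t$, with $0\le t\le\frac{1-a}2$. The first derivative in $t$ vanishes at $0$. The second derivative $Y(u)+Y(v)$ is positive at $0$, and is negative exactly when
$$\frac{\tau-u}{v-\tau}\Bigl(\frac vu\Bigr)^{2-\lambda}>1 .$$
Since $\tau<1/2$, the left side increases with $t$ once it is positive. So $\Phi_\lambda$ is first convex and increasing in $t$, and then possibly concave. Therefore
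$$\Phi_\lambda(u,v)\ge\min\Bigl\{G\bigl(\tfrac{1+a}2\bigr),\ \mu\int_a^1w^{\lambda-1}dw\Bigr\},\tag{9}$$
and $\Phi_\lambda>0$ for $t>0$.

Finally let $a=0$ and $u\le v$. If $u=0$, then $T=0$ and positivity is clear. Otherwise keep $u$ fixed and let $a\downarrow0$. Then $T$ increases pointwise, so $\Phi_\lambda$ tends to its boundary value, by monotone convergence on $w<\rho$ and bounded convergence elsewhere. The right side of (9) stays bounded away from $0$. ∎

### Proof that $c_2=c$

Let a net have $N$ points in an open square $Q$ of large side $L$. Take the cells with both points in $Q$, and truncate each interval $(x_-,x_+)$ at the sides of $Q$. Then (2) and (5) still hold, and $b\le L$.

For $2/L<w<L$, each strip of width $w$ in $Q$ has a point within $1/w$ of the top and a point within $1/w$ of the bottom. Hence
$$\sum_RhT_R(w)\ge(L-w)(L-2/w).$$

Put $s=1/L$. Apply $\Phi_0\ge0$ to $(a+s,u+s,v+s,b+s)$, rescaled by $b+s$, and use (4):
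$$\frac1{b+s}\int\frac{T(w)\,dw}{w+s}\le(\rho-2\mu)\int\frac{T(w)\,dw}{(w+s)^2}+\mu\Bigl(\int_a^u+\int_a^v\Bigr)\frac{dw}{w+s}.$$
For $w\le b$ we have $\frac1{b+s}\ge\frac{hw}{w+s}$. Also $\rho-2\mu>0$ by (8). Summing over cells and using (5) and (8) gives
$$\int_{2/L}^L\frac{w(L-w)(L-2/w)}{(w+s)^2}\,dw\le\frac Nc\log(1+L^2).$$
The left side is $L^2(\log L^2-O(1))$. Thus $N\ge cL^2(1-O(1/\log L))$. Together with Section 2, this proves $c_2=c$. ∎

## 5. Weights concentrated near one scale

The error above comes from giving all scales $w$ equal weight. We now use
$$\psi(w)=\exp\Bigl(-\bigl(2+\tfrac1K\bigr)\sqrt{K^2+\log^2w}\Bigr),$$
where $K$ is a large constant.

Let $\mathcal A$ be the commutative algebra generated by $D=w\,d/dw$ and the operators $f\mapsto\int f(s\,\cdot)\,d\nu(s)$, where $\nu$ is a finite signed measure with compact support in $(0,\infty)$. It contains
$$Zf(w)=f(qw),\qquad \mathsf E_jf(w)=\int_q^1f(sw)s^{j-1}ds,\qquad\mathsf F_jf(w)=\int_{q^3}^qf(sw)s^{j-1}ds .$$
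Put $\mathsf F=\mathsf F_{-2}\mathsf F_0\mathsf F_2$; this factor is needed only in Lemma 6. In parallel with (6), define
$$\begin{aligned}
m&=(1+\varphi^2Z)\mathsf E_{-1}\mathsf F\psi,\\
r&=\bigl(2q(1+Z)\mathsf E_0-(1+q^2Z)\mathsf E_1\bigr)\mathsf F\psi,\\
k&=q(1+Z)\mathsf E_0m-(1+\varphi Z)\mathsf E_{-1}r.
\end{aligned}$$
For $a,u,v,b$ as in (2), put
$$\Phi=\int T(w)\Bigl(\frac{r(w)}w-\frac{m(w)}b\Bigr)\frac{dw}w+\Bigl(\int_u^b+\int_v^b\Bigr)k(w)\frac{dw}w .$$
If $\psi$ is replaced by $w^\lambda$, then $(m,r,k)$ becomes $M_\lambda(1,\rho,\mu)w^\lambda$ with $M_\lambda>0$, and $\Phi$ becomes $M_\lambda b^\lambda\Phi_\lambda(u/b,v/b)$.

**Lemma 5.** *For all sufficiently large $K$, we have $m,r,k\asymp\psi$ and*
$$\Phi\ge\frac{d^2}K\int_a^b\psi\,\frac{dw}w,\qquad\text{where } d=|(u/b,v/b)-(q,q)|.$$

*Proof.* We have $|D\log\psi|\le2+1/K$, and $D^j\log\psi=O_j(K^{1-j})$ for $j\ge2$. So for any $K_i\to\infty$ and $b_i>0$, a subsequence of the rescaled weights $\psi_i(w)=\psi(b_iw)/\psi(b_i)$ converges to $w^\lambda$ for some $|\lambda|\le2$. The convergence is locally uniform with all derivatives. Since $M_\lambda,\rho,\mu>0$, it follows that $m,r,k\asymp\psi$, uniformly for large $K$.

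Regard $\Phi$ as a function of $(u/b,v/b)$. Its value and first derivatives at $(q,q)$ have the form $\int\psi(sb)\,d\nu(s)$, with compactly supported measures $\nu$ independent of $\psi$. By Lemma 4, these measures annihilate all powers $s^\lambda$, so they are zero. Thus $\Phi$ and its gradient vanish exactly at $(q,q)$, for every $K$ and $b$.

Suppose the inequality fails along a sequence $K_i\to\infty$. Rescale so that $b_i=1$, with weights $\psi_i$ and corresponding functions $\Phi^{(i)}$. Pass to a subsequence with $\psi_i\to w^\lambda$ and $(u_i,v_i)\to(u,v)$. By symmetry assume $u_i\le v_i$. Then $\Phi^{(i)}\to M_\lambda\Phi_\lambda$ in $C^2$, locally on $\{a>0\}$. There are four cases.

1. If $(u,v)=(q,q)$, the exact vanishing and the positive Hessian give $\Phi^{(i)}\gtrsim d_i^2$.
2. If $(u,v)=(1,1)$, then $\Phi^{(i)}(1,1)=0$ and the limiting gradient give $\Phi^{(i)}\gtrsim1-a_i$.
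3. At any other limit with $a>0$, we have $\Phi^{(i)}\gtrsim1$.
4. Suppose $a=0$, and fix a small $w_0>0$. By Lemma 4, the contribution of $w\ge w_0$ to $\Phi^{(i)}$ has a positive limit. For $w\le w_0$ we have $r/w-m\gtrsim\psi_i/w$, so the integrand is nonnegative. For $2a_i\le w\le w_0$, either $w\le u_i$ and $T(w)\ge w/2$, or $w>u_i$ and the $k$-term is present. So this range contributes $\gtrsim\int_{2a_i}^{w_0}\psi_i\,dw/w\gtrsim\int_{a_i}^{w_0}\psi_i\,dw/w$.

In each case $\Phi^{(i)}\gtrsim d_i^2\int_{a_i}^1\psi_i\,dw/w$ for large $i$, with a constant independent of $i$. This is a contradiction. ∎

Fix such a $K\ge1$. Put $\theta=1/(2K)$ and $\ell(w)=w+1/w$. Then
$$\int_0^\infty\ell^{2+\theta}\psi\,\frac{dw}w<\infty,\qquad|\mathsf A\psi|\lesssim_{\mathsf A}\psi\quad(\mathsf A\in\mathcal A).\tag{10}$$
Put $n=r+2(D-1)k$. By (4),
$$\Phi=\int T\Bigl(\frac nw-\frac mb\Bigr)\frac{dw}w+\Bigl(\int_a^u+\int_a^v\Bigr)k\,\frac{dw}w.\tag{11}$$
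For $\mathsf A\in\mathcal A$ we have $\int\mathsf A\psi\,dw/w=(\mathsf A1)\int\psi\,dw/w$. By (8), we may therefore multiply $\psi$ by a positive constant so that
$$\int(n+4k)\frac{dw}w=\int(r+2k)\frac{dw}w=1,\qquad\int m\,\frac{dw}w=c.\tag{12}$$

## 6. A local counting inequality

We distribute the quantity $\sum_{p\in P}f(p)-c\int f$ among the cells. For smooth $f$ on $\mathbb R^2$, define
$$\mathcal B_R(f)=\int_0^\infty\Bigl[\sum_{p\in R}f(p)\Bigl(\frac{T_R(w)}{2w}n(w)+1_{I_{R,p}}(w)k(w)\Bigr)-m(w)\int_{S_R(w)}f\Bigr]\frac{dw}w .$$
For compactly supported $f$, Lemma 3 and (12) give $\sum_R\mathcal B_R(f)=\sum_pf(p)-c\int f$.

Next we add corrections whose total is zero. For multi-indices $\beta$ with $1\le|\beta|\le2$, we will choose functions $k_\beta$ with $|k_\beta|\lesssim\ell^{|\beta|}\psi$. Put
$$\mathcal C_R^\beta(f)=\sum_{p\in R}\sigma_{R,p}^\beta\,\partial^\beta f(p)\int_{I_{R,p}}k_\beta\frac{dw}w,\qquad t_\beta=\sum_{\sigma\in\{\pm1\}^2}\sigma^\beta\int_0^\infty k_\beta\frac{dw}w,$$
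$$\mathcal F_R(f)=\mathcal B_R(f)+\sum_\beta\bigl(\mathcal C_R^\beta(f)-t_\beta\mathcal B_R(\partial^\beta f)\bigr).$$
Note that $t_\beta=0$ unless $\beta$ is $(2,0)$ or $(0,2)$. For compactly supported $f$, Lemma 3(C) and $\int\partial^\beta f=0$ show that the corrections sum to zero. Hence
$$\sum_R\mathcal F_R(f)=\sum_{p\in P}f(p)-c\int f.\tag{13}$$
All sums and integrals converge absolutely, by Lemma 3 and (10).

Let $o_R=(p+p')/2$ and $\pi_\gamma(\mathbf x)=(\mathbf x-o_R)^\gamma/\gamma!$. The *shape* of $R$ is $(u/b,v/b,hb)$. Let $e_R$ be its distance from the *golden shape* $(q,q,1)$. Call $R$ *regular* if $e_R\le1/10$. For a regular cell, $a$, $u-a$ and $v-a$ are all $\asymp b$.

**Lemma 6.** *The $k_\beta$ can be chosen, independently of $P$, so that:*

1. *$\mathcal F_R(1)\gtrsim e_R^2\int_a^b\psi\,dw/w$ for every cell.*
2. *$|\mathcal F_R(\pi_\gamma)|\lesssim e_R^{3-|\gamma|}\ell(b)^{|\gamma|}\psi(b)$ for every regular cell and $|\gamma|\in\{1,2\}$.*

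*Proof.* By (11),
$$\mathcal F_R(1)=\mathcal B_R(1)=\Phi+\frac{1-hb}b\int Tm\,\frac{dw}w .$$
The last term is nonnegative. If $d\le1/10$, it is $\gtrsim(1-hb)\int_a^b\psi\,dw/w$. If $d>1/10$, then $e_R\lesssim d$. So part 1 follows from Lemma 5. Also $\mathcal B_R(1)=0$ at the golden shape.

For part 2, regard the shape and $b$ as free parameters. The definitions commute with reflections in the coordinate axes. We may therefore assume that $\sigma_{R,p}=(1,1)$ for the left point $p$. Write $j=j(\gamma)=\gamma_1-\gamma_2$. We will choose $k_\gamma\in w^{j}\mathcal A\psi$, which gives the required size bound.

Rescale $w$ and abscissae by $1/b$, and ordinates by $b$. With the parametrisation used in (3), each term of $\mathcal F_R(\pi_\gamma)$ becomes $b^j$ times a smooth function of the shape. On regular shapes, this function and its first two derivatives are $O(\psi(b))$, by (10). It thus suffices to arrange that, for every $b$, the value of $\mathcal F_R(\pi_\gamma)$ vanishes at the golden shape, and that its gradient does too when $|\gamma|=1$.

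*The case $|\gamma|=1$.* Here
$$\mathcal F_R(\pi_\gamma)=\mathcal B_R(\pi_\gamma)+\int_v^uk_\gamma\frac{dw}w .$$
A half-turn about $o_R$ shows that this is antisymmetric in $u,v$. So we only need its derivative in $u/b$ to vanish at the golden shape.

Since $m,n,k\in\mathcal A\mathsf F\psi$, the derivative of the first term there is $b^j(\mathsf{AF}\psi)(b)$ for some $\mathsf A\in\mathcal A$. The derivative of the second is $k_\gamma(qb)/q$. Take
$$k_\gamma(w)=-q\,(w/q)^j(\mathsf{AF}\psi)(w/q).$$
This function lies in $w^j\mathcal A\mathsf F\psi$.

*The case $|\gamma|=2$.* Now $j\in\{-2,0,2\}$. At the golden shape,
$$\mathcal B_R(\pi_\gamma)+\sum_{|\beta|=1}\mathcal C_R^\beta(\pi_\gamma)=b^j(\mathsf{AF}\psi)(b)$$
for some $\mathsf A\in\mathcal A$. Since $\mathcal B_R(1)=0$ there, the remaining terms of $\mathcal F_R(\pi_\gamma)$ add up to $2\int_{q^3b}^{qb}k_\gamma\,dw/w$.

As $\mathsf F_j$ is a factor of $\mathsf F$, we can write $\mathsf{AF}\psi=\mathsf F_jg$ with $g\in\mathcal A\psi$. Then
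$$b^j(\mathsf F_jg)(b)=\int_{q^3b}^{qb}w^jg(w)\frac{dw}w .$$
Take $k_\gamma=-\frac12w^jg$. ∎

**Proposition 7.** *Let $P$ be a net and $Q$ an open square of side $L\ge1$. Let $\zeta\ge0$ be smooth and supported in $Q$, at distance at least $L/C_0$ from $\partial Q$. Suppose $|\partial^\beta\zeta|\le C_0L^{-|\beta|}$ for $|\beta|\le3$. Then*
$$\sum_{p\in P}\zeta(p)^4\ge c\int\zeta^4-C_1L^{-2-\theta}\bigl(L^2+|P\cap Q|\bigr),$$
*where $C_1$ depends only on $C_0$.*

*Proof.* Put $\eta=\zeta^4$ and
$$\delta(w)=\frac{\ell(w)}L,\qquad\omega_R(w)=\frac{T_R(w)}w+1_{(a,u)}(w)+1_{(a,v)}(w).$$
Then $\omega_R\le3\cdot1_{(a,b)}$.

Write $\mathcal F_R(f)=\int\mathcal F_{R,w}(f)\,dw/w$ by collecting the integrands in its definition, treating the $t_\beta$ as constants. The integrand vanishes unless $a<w<b$, and then $h<1/w$. So $p$, $p'$ and $S_R(w)$ lie in the disc $U_{R,w}$ with centre $o_R$ and diameter $\ell(w)$. Since $\ell\ge1$,
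$$|\mathcal F_{R,w}(f)|\lesssim\omega_R(w)\psi(w)\|f\|_{R,w},\qquad\|f\|_{R,w}=\max_{|\beta|\le2}\ \ell(w)^{|\beta|}\sup_{U_{R,w}}|\partial^\beta f|.\tag{14}$$

We claim that every cell satisfies
$$\mathcal F_R(\eta)\ge-C\int\omega_R\,\delta^{2+\theta}\psi\,\frac{dw}w.\tag{15}$$
Put $t=\zeta(o_R)$.

*Irregular cells.* If $\delta(w)\le1$, then $\zeta\lesssim t+\delta$ on $U_{R,w}$, so $\|\eta-t^4\|_{R,w}\lesssim\delta(t+\delta)^3$. If $\delta(w)>1$, this norm is $\lesssim\delta^2$. By Young's inequality, in both cases it is at most $\varepsilon t^4+C_\varepsilon\delta^{2+\theta}$ for any $\varepsilon>0$.

Lemma 6(1) gives $\mathcal F_R(t^4)\gtrsim t^4\int\omega_R\psi\,dw/w$. Applying (14) to $\eta-t^4$ with a small fixed $\varepsilon$ proves (15).

*Regular cells.* Here $\int\omega_R\psi\,dw/w\asymp\psi(b)$, and $\delta(w)\asymp\delta:=\delta(b)$ on $(a,b)$. If $\delta>1$, then (14) gives $|\mathcal F_R(\eta)|\lesssim\delta^2\psi(b)$, which suffices.

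If $\delta\le1$, expand $\eta$ to second order at $o_R$. The remainder has norm $O(\delta^3)$, and $|\partial^\gamma\eta(o_R)|\lesssim t^{4-|\gamma|}L^{-|\gamma|}$. By Lemma 6 and (14), for some constant $\kappa_1>0$,
$$\frac{\mathcal F_R(\eta)}{\psi(b)}\ge\kappa_1t^4e_R^2-C\bigl(t^3\delta e_R^2+t^2\delta^2e_R+\delta^3\bigr).$$
Each of the first two error terms is at most $\varepsilon t^4e_R^2+C_\varepsilon\delta^4$. So the right side is at least $-C'\delta^3$. This proves (15).

Now sum (15) over the cells with both points in $Q$. By (5) and (10), their total contribution is at least $-CL^{-2-\theta}|P\cap Q|$.

For a cell with a point outside $Q$, we have $\mathcal F_{R,w}(\eta)=0$ unless $\delta(w)\ge1/C_0$. Moreover, applying Lemma 3 term by term gives
$$\sum_R|\mathcal F_{R,w}(\eta)|\lesssim\bigl(L^2+|P\cap Q|\bigr)(1+\delta(w))^2\psi(w).$$
When $\delta\ge1/C_0$, we have $(1+\delta)^2\lesssim\delta^{2+\theta}$. By (10), these cells contribute $O\bigl(L^{-2-\theta}(L^2+|P\cap Q|)\bigr)$. The proposition follows from (13). ∎

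## 7. Proof of the lower bound in (1)

Let $P$ be a net and $Q=(0,L)^2$, with $A=L^2$ large. Choose a smooth $\chi\ge0$, supported in $[-1,1]$, with $\sum_{i\in\mathbb Z}\chi(s-i)^4=1$. Put $\Lambda(x)=\log\frac x{L-x}$. For $i,j\in\mathbb Z$, define
$$\zeta_{ij}(x,y)=\chi(\Lambda(x)-i)\,\chi(\Lambda(y)-j),$$
$$Q_{ij}=\{(x,y)\in Q:\ |\Lambda(x)-i|<2,\ |\Lambda(y)-j|<2\},$$
where $\zeta_{ij}$ is extended by zero outside $Q$.

The rectangle $Q_{ij}$ has sides $\asymp Le^{-|i|}$ and $\asymp Le^{-|j|}$, so its area is $A_{ij}\asymp Ae^{-|i|-|j|}$. A map $(x,y)\mapsto(sx,y/s)$ turns it into a square, and such maps preserve nets. After this map, $\zeta_{ij}$ satisfies the hypotheses of Proposition 7 with an absolute $C_0$, provided $A_{ij}\ge1$.

Put $d_{ij}=\sum_p\zeta_{ij}(p)^4-c\int\zeta_{ij}^4$, with positive and negative parts $d_{ij}^\pm$. Then
$$|P\cap Q|-cA=\sum_{i,j}d_{ij},$$
and the series converges absolutely. Let $\sum'$ denote summation over the $25$ pairs $(i',j')$ with $|i'-i|,|j'-j|\le2$. The corresponding functions $\zeta_{i'j'}^4$ sum to $1$ on $Q_{ij}$, so
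$$|P\cap Q_{ij}|\le CA_{ij}+{\sum}'d_{i'j'}^+ .$$

If $A_{ij}$ exceeds a sufficiently large absolute constant, Proposition 7 therefore gives
$$d_{ij}^-\le CA_{ij}^{-\theta/2}+\frac1{25}{\sum}'d_{i'j'}^+ .$$
For the other pairs, use the trivial bound $d_{ij}^-\le cA_{ij}$. Summing over all pairs yields
$$cA-|P\cap Q|=\sum d_{ij}^--\sum d_{ij}^+\le C\sum_{i,j}\min\bigl(A_{ij},A_{ij}^{-\theta/2}\bigr).$$

There are $O(s+1)$ pairs with $|i|+|j|=s$. Hence the last sum is
$$\lesssim\sum_{s\ge0}(s+1)\,e^{-\theta|s-\log A|/2}\lesssim\log A .$$
Every net thus has at least $cA-O(\log A)$ points in $Q$. The reduction in Section 3, with $A'=A-1$, gives the lower bound in (1). This completes the proof of Theorem 1. ∎

## References

1. N. G. de Bruijn and P. Erdős, Sequences of points on a circle, *Indag. Math.* 11 (1949).
2. B. Bukh and T.-W. Chao, Empty axis-parallel boxes, arXiv:2009.05820.
3. A. Dumitrescu and M. Jiang, On the largest empty axis-parallel box amidst $n$ points, *Algorithmica* 66 (2013), 225–248.
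4. A. Dumitrescu and M. Jiang, Computational Geometry Column 60, *SIGACT News* 45(4) (2014), 76–82.
5. F. Guéritaud, Veering triangulations and Cannon–Thurston maps, *J. Topology* 9 (2016).
6. G. Halász, On Roth's method in the theory of irregularities of point distributions, in *Recent Progress in Analytic Number Theory*, vol. 2, Academic Press, 1981.
7. R. Kritzinger and J. Wiart, Improved dispersion bounds for modified Fibonacci lattices, arXiv:2007.02297.
8. T. Lachmann and J. Wiart, On the area of empty axis-parallel rectangles amidst 2-dimensional lattice points, arXiv:2109.11222.
9. G. Pólya and G. Szegő, *Problems and Theorems in Analysis II*, Springer.
10. M. M. Skriganov, Constructions of uniform distributions in terms of geometry of numbers, *Algebra i Analiz* 6 (1994).
11. N. Wengiel, A phase diagram for inverse dispersion, arXiv:2612.14836.
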